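# Simple Menus for Robustly Selling Any Number of Goods

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller offers many goods to one buyer and knows only that the valuation distribution lies in an ambiguity set. We show that the menu size needed for near-optimal worst-case revenue does not depend on the number of goods. The result holds for every convex ambiguity set with bounded first moments that is closed under mean-preserving contractions, including the support, mean and mean–covariance sets. For every $n$, we give an exact formula for the best guarantee of a menu with $n$ options. One convex program produces $n$ options that lose at most a $(1+o(1))\ln n/n$ share of the expected surplus relative to the best unrestricted mechanism, and this order is tight. We also obtain dimension-free menus for quantile and Wasserstein ambiguity sets. In contrast, exponentially many options are necessary when the marginals are known exactly, or when performance is measured against the Bayesian optimum.

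## 1. Introduction

A seller of one good who knows the buyer's valuation distribution needs only a posted price (Myerson 1981). With partial knowledge she generally needs a continuum of lotteries, but Wang (2025) shows that a few of them recover much of the benefit. Many firms, however, sell hundreds of goods. With a known distribution, short menus can then perform very poorly (Hart and Nisan 2019). Two examples suggest that the robust answer depends on what the seller knows.

**Example 1.** *A buyer has additive values for $d$ goods. Each value lies in $[0,100]$ and has mean 75. Pricing every good at 50 guarantees $25d$ and creates $2^d-1$ options. One option, the grand bundle at price $50d$, has the same guarantee.*

**Example 2.** *Suppose the seller also learns that every value is 0 or 100, while the correlation remains unknown. Pricing every good at 100 now guarantees $75d$. By Lemma EC.5 below, a menu with $2^{o(d)}$ options guarantees at most $(50+o(1))d$.*

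Example 1 relies on symmetry. With unequal goods, covariance information or non-additive values, there is no evident candidate for a short menu. We ask two questions.

1. *When does a short menu come close to the optimal robust mechanism, however many goods are sold, and how short can it be?*
2. *What is the best guarantee of a menu with $n$ options, and how can a good menu be computed?*

The single-good analysis treats a menu as a distribution over prices, so its payment rule is a step function on a line. With several goods this representation fails. Payments need not be monotone, and any pair of options may compete for the same buyers.

### 1.1 Main Results

Example 1 has a property that Example 2 lacks: nature may *pool* buyer types, replacing a group of them by their average. Under this property we prove the following.

- **An exact formula (Theorem 1).** Without adding options, the seller can restrict attention to *ladders*, in which each option is compared only with the next one. The optimal $n$-level guarantee is the supremum, over $n$ quantiles, of the value of a convex program.
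- **A dimension-free guarantee (Theorem 2).** One explicit choice of quantiles works for every instance. Its loss is at most $\varepsilon_n$ times the expected surplus, where $\varepsilon_n(1+\varepsilon_n)^{n-1}=1$. The order $\ln n/n$ cannot be improved (Proposition 3).
- **Tractability (Proposition 4).** Under mean–covariance information, such a menu solves one semidefinite program of size polynomial in $d$ and $n$.

Theorem 3 extends dimension-free menus to sets that permit pooling only within market segments. Theorem 4 gives two exponential lower bounds that mark the limits of the approach.

**Table 1.** Our results and the closest existing ones.

| Information | One good, finite $n$ | Many goods, $n=\infty$ | Many goods, finite $n$ |
|---|---|---|---|
| Support (ratio objective) | Wang (2025) | Wang (2024), special supports | Theorem 1, Corollary 2 |
| Mean and support | Wang (2025) | Che and Zhong (2025) | Propositions 2, 3 |
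| Mean and covariance | van Eck et al. (2026) | Che and Zhong (2025), variances of disjoint groups | Theorems 1, 2, Proposition 4 |
| Prior, unknown buyer information | | Deb and Roesler (2024), Brooks and Du (2024a) | Theorems 1, 2 |
| Quantiles, Wasserstein ball | Wang (2025), quantiles | | Theorem 3 |
| Marginals | Posted price | Carroll (2017) | Theorem 4, lower bound |

### 1.2 Related Literature

Robust selling of one good is studied by Bergemann and Schlag (2008) and Carrasco et al. (2018), among others. Wang (2025) introduces the $n$-level problem and asks how guarantees depend on $n$ for general ambiguity sets. Van Eck et al. (2026) solve the one-good mean–variance problem for every $n$ and find a loss of order $1/n$.

For several goods, Carroll (2017), Che and Zhong (2025), Deb and Roesler (2024) and Wang (2024) identify ambiguity sets under which separate selling or some form of bundling is optimal. We make no symmetry or separability assumption, and we constrain the menu size.

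The closest work in method is that of Brooks and Du (2020, 2024a), which follows Roesler and Szentes (2017) and Du (2018). For a known prior and unknown information, they bound the optimal guarantee by linear programs with ordered actions and local incentive constraints. They prove that the bounds meet as the number of actions grows, even with several bidders and goods. Brooks and Du (2024b) justify the ordering by a dual reduction. The idea that robust mechanisms can be ordered is therefore theirs. Our programs are one-buyer relatives of their programs, and for a known prior Corollary 1 is a form of their duality theorem. What we add is a reduction that preserves the menu size, the resulting exact value for each finite $n$, and a tight rate that is uniform over ambiguity sets, dimensions and valuation scales.

When the distribution is known, near-optimal menus can be exponentially large (Dughmi et al. 2014, Babaioff et al. 2022), and optimal menus are generically infinite (Lahr et al. 2026). We use the standard price-discount argument from this area (Balcan et al. 2008, Madarász and Prat 2017). We also use standard reformulations of worst-case expectations (Delage and Ye 2010, Mohajerin Esfahani and Kuhn 2018).

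### Notation

We write $\|v\|$ for the Euclidean norm, $|v|=\sum_i v_i$, $z^+=\max\{z,0\}$ and $[K]=\{1,\dots,K\}$. The point mass at $w$ is $\delta_w$. All proofs are in the Electronic Companion.

## 2. $n$-Level Robust Screening Problem

The feasible allocations form a compact convex set $X\subset\mathbb R^d$ containing $0$. A buyer of type $v\in\mathbb R^d$ who receives $x$ and pays $p$ has utility $x\cdot v-p$. The surplus of this type is
$$h(v)=\max_{x\in X}x\cdot v .$$
An additive buyer has $X=[0,1]^d$, and a unit-demand buyer has $X=\{x\ge0:|x|\le1\}$. The latter set also covers arbitrary valuations over bundles, if the coordinates index bundles.

A *menu* is a closed set $M\subset X\times\mathbb R$ of options that contains $(0,0)$ and has prices bounded below. Its size is the number of options other than $(0,0)$. Type $v$ picks a utility-maximizing option, breaks ties toward the higher price, and pays $t_M(v)\le h(v)$. Every incentive compatible and individually rational mechanism earns no more than the menu generated by its outcomes. Let
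$$\mathrm{Rev}(M,F)=\mathbb E_F\,t_M(v),\qquad \mathrm{OPT}(F)=\sup_M\mathrm{Rev}(M,F),\qquad W(F)=\mathbb E_F\,h(v).$$

Given an ambiguity set $\mathcal F$ and a convex Lipschitz function $\varphi$, the guarantee of $M$ is
$$G_\varphi(M)=\inf_{F\in\mathcal F}\mathbb E_F[t_M(v)+\varphi(v)].$$
Let $V_n(\varphi)$ be its supremum over menus of size at most $n$, and $V_\infty(\varphi)$ its supremum over all menus. The main case is $\varphi=0$, the maximin revenue, and we then omit $\varphi$. Other choices give the metrics of Section 6. We put $\overline W=\sup_{F\in\mathcal F}W(F)$.

**Assumption 1.** *The set $\mathcal F$ is nonempty and convex, and $\sup_{F\in\mathcal F}\mathbb E_F\|v\|<\infty$. It is closed under pooling: if $v\sim F\in\mathcal F$ and $J$ is a finitely valued random variable jointly distributed with $v$, then the law of $\mathbb E[v\mid J]$ belongs to $\mathcal F$.*

By Jensen's inequality, the assumption covers the following sets whenever they are nonempty and have bounded first moments.

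1. *Support ambiguity set:* all distributions on a compact convex set.
2. *Convex moment ambiguity set:* distributions on a convex set that satisfy $\mathbb E\chi(v)\ge0$ for each $\chi$ in a family of concave functions. This allows known means, and upper bounds on the dispersion of arbitrary overlapping bundles.
3. *Mean–covariance ambiguity set:* distributions on $\mathbb R^d_+$ with mean $\mu$ and covariance $\preceq\Sigma$.
4. *Informational ambiguity set:* all mean-preserving contractions of a given prior.

We now describe the menus we use. Fix positive weights $f=(f_0,\dots,f_k)$ that sum to one, and let
$$Q_j=\sum_{i\ge j}f_i,\qquad Q_{k+1}=0,\qquad \alpha_j=Q_{j+1}/f_j .$$
A *ladder* is a list of options $(y_j,q_j)_{j=0}^k$ with $(y_0,q_0)=(0,0)$. It defines the affine functions
$$\ell_j(v)=q_j+\alpha_j\big[(y_{j+1}-y_j)\cdot v-(q_{j+1}-q_j)\big]\quad(j<k),\qquad \ell_k(v)=q_k .$$
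If type $v$ chooses option $j<k$, the bracket is nonpositive. Every type therefore pays at least $\min_j\ell_j(v)$, under any tie-breaking rule. The seller can maximize the resulting bound, which is concave in $(y,q)$:
$$\max_{y_j\in X,\ q_j\in\mathbb R}\ \ \inf_{F\in\mathcal F}\mathbb E_F\Big[\min_j\ell_j(v)+\varphi(v)\Big].\tag{P}$$
The corresponding problem for nature has $k+1$ types:
$$\Phi(f;\varphi)=\inf\Big\{\sum_{j=1}^kh\big(Q_jw_{j-1}-Q_{j+1}w_j\big)+\sum_{j=0}^kf_j\varphi(w_j)\ :\ \sum_{j=0}^kf_j\delta_{w_j}\in\mathcal F\Big\}.\tag{D}$$

**Proposition 1.** *Under Assumption 1, (D) is a convex program, and the maximum in (P) is attained and equals $\Phi(f;\varphi)$.*

Problem (P) uses only $k$ of the comparisons between options. Our first theorem shows that nothing is lost by this.

**Theorem 1 (Exact value).** *Under Assumption 1, for every $n\ge1$,*
$$V_n(\varphi)=\sup\big\{\Phi(f;\varphi)\ :\ f=(f_0,\dots,f_k),\ k\le n\big\}.$$
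*The value is unchanged if the seller may use any finite menu with at most $n$ distinct positive prices.*

The nonconvex part of the problem thus has $n$ scalar variables, whatever the number of goods. The second statement implies, for instance, that $d$ lotteries can match the guarantee of bundle-size pricing arbitrarily closely, although that scheme has $2^d-1$ options.

The proof has two steps. First, pooling lets us replace the payment rule by a concave function $\psi$ below it, at an arbitrarily small cost. Second, the types with $\psi(v)>q$ form a convex set. By the minimax theorem, a single mixture of the options priced above $q$ attracts all of them away from the current option. This mixture is the next step of the ladder, and each step passes at least one price of the original menu.

## 3. A Dimension-Free Guarantee

The search over $f$ can be skipped at a small cost. Let $\varepsilon_n\in(0,1]$ solve
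$$\varepsilon(1+\varepsilon)^{n-1}=1 .$$
Then $\varepsilon_n=(1+o(1))\ln n/n$. For example, $\varepsilon_{10}<0.2$ and $\varepsilon_{100}<0.035$. Define weights $f^{(n)}$ by their hazard rates:
$$f_j/Q_j=\varepsilon_n(1+\varepsilon_n)^{j-1},\qquad j=0,\dots,n.$$

**Theorem 2 (Dimension-free menus).** *Under Assumption 1, there is a ladder $L$ with at most $n$ options such that*
$$\mathbb E_F[t_L(v)+\varphi(v)]\ \ge\ V_\infty(\varphi)-\varepsilon_nW(F)\qquad\text{for every }F\in\mathcal F.$$
*Moreover, every optimal solution of (P) with $f=f^{(n)}$ guarantees at least $V_\infty(\varphi)-\varepsilon_n\overline W$.*

Neither $f^{(n)}$ nor $\varepsilon_n$ depends on $d$, $X$ or $\mathcal F$, and valuations may be unbounded. The proof takes any feasible point of (D) and pools its types by an explicit rule. The result is a distribution in $\mathcal F$ on which no menu earns much more than the objective of (D). This also evaluates the unrestricted problem.

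**Corollary 1.** *Under Assumption 1,*
$$V_\infty=\inf_{F\in\mathcal F}\mathrm{OPT}(F)=\inf\sum_ih\big(P_iz_i-P_{i+1}z_{i+1}\big).$$
*The last infimum is over finite lists $(g_i,z_i)$ with $\sum_ig_i\delta_{z_i}\in\mathcal F$, where $P_i=\sum_{l\ge i}g_l$.*

The points $P_iz_i$ trace a vector-valued version of the revenue curve of Bulow and Roberts (1989). The robust revenue is the infimal length of such a curve, measured by $h$.

## 4. Moment Ambiguity Sets

In this section the buyer is additive and $\varphi=0$.

### 4.1 Mean Ambiguity Set

Suppose that $v_i\in[0,\bar v_i]$ has mean $\mu_i>0$, and that nothing else is known. For fixed $f$, problem (D) separates across goods.

**Proposition 2.** *Under the mean ambiguity set, $V_n=\sup_f\sum_{i=1}^d\rho_i(f)$, with $f$ as in Theorem 1 and*
$$\rho_i(f)=\min\Big\{r\ge0:\ \sum_jf_j\min\{\bar v_i,\ r/Q_{j+1}\}\ge\mu_i\Big\},\qquad r/0:=\infty .$$

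For $d=n=1$ this gives $(\sqrt{\bar v}-\sqrt{\bar v-\mu})^2$, in agreement with Wang (2025). With several goods, all goods must share the same $n$ quantiles. Goods with different ranges need those quantiles in different places, which yields a matching lower bound.

**Proposition 3.** *For each $n\ge4$ there is a mean ambiguity set with $d=\lfloor\log_4n\rfloor$ goods such that*
$$V_\infty-V_n\ \ge\ \frac{\lfloor\log_4n\rfloor}{216\,n}\,\overline W .$$

The worst-case loss under Assumption 1 is therefore $\Theta(\ln n/n)\,\overline W$. For one good, rounding allocation probabilities down to multiples of $1/n$ loses at most $\overline W/n$. Allowing arbitrarily many goods raises this bound by only a logarithmic factor.

### 4.2 Mean–Covariance Ambiguity Set

Let $\mu>0$ and $\Sigma\succ0$. Write $a_j$ for the gradient of $\ell_j$, which is linear in $y$.

**Proposition 4.** *Under the mean–covariance ambiguity set, (P) is equivalent to maximizing $\lambda_0-\langle\Lambda,\Sigma\rangle$ over $(y,q,\lambda_0,\lambda,\Lambda,\nu)$, subject to $y_j\in[0,1]^d$, $\nu_j\in\mathbb R^d_+$ and*
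$$\begin{pmatrix}\Lambda&\tfrac12(a_j-\lambda-\nu_j)\\[2pt] \tfrac12(a_j-\lambda-\nu_j)^\top&\ell_j(\mu)-\nu_j\cdot\mu-\lambda_0\end{pmatrix}\succeq0,\qquad j=0,\dots,k .$$
*With $f=f^{(n)}$, an optimal solution is a menu of at most $n$ options that guarantees at least $V_\infty-\varepsilon_n|\mu|$.*

## 5. Quantile and Wasserstein Ambiguity Sets

Some ambiguity sets permit pooling only within segments of the market.

**Assumption 2.** *There is a nonempty convex set $\mathcal G$ of joint laws of $(S,v)\in[K]\times\mathbb R^d$ whose $v$-marginals form $\mathcal F$, and $\sup_{F\in\mathcal F}\mathbb E_F\|v\|<\infty$. If the law of $(S,v)$ is in $\mathcal G$ and $J$ is finitely valued, then the law of $(S,\mathbb E[v\mid S,J])$ is in $\mathcal G$.*

Assumption 1 is the case $K=1$. There are two further examples.

1. *Piecewise concave constraints.* The support is partitioned into $K$ convex cells, and in each constraint $\mathbb E\chi(v)\ge0$ the function $\chi$ is concave on every cell. Here $S$ is the cell containing $v$. This includes the quantile, multi-segment and segmented-mean sets of Wang (2025), and their multi-good versions.
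2. *Wasserstein ball.* Given samples $\hat v_1,\dots,\hat v_K$ in a convex support $\Theta$, let $S$ be uniform and require $v\in\Theta$ and $\mathbb E\|v-\hat v_S\|_1\le r$.

The ladder now becomes a tree. Fix $\eta\in(0,1)$ and a depth $m$. Attach an option $(y_\sigma,q_\sigma)\in X\times\mathbb R$ to each word $\sigma$ over $[K]$ of length at most $m$, with $(0,0)$ at the empty word. Let $T_s(v)$ be the minimum of the prices at words of length $m$ and of the functions
$$q_\sigma+\eta^{-1}\big[(y_{\sigma s}-y_\sigma)\cdot v-(q_{\sigma s}-q_\sigma)\big]$$
at shorter words. As before, every type pays at least $T_s(v)$ for each $s$. The *tree program* maximizes the concave objective $\inf_{\mathcal G}\mathbb E\,T_S(v)$.

**Theorem 3.** *Suppose Assumption 2 holds, and $h(v)\le\bar v$ almost surely under every $F\in\mathcal F$, where $\bar v>0$.*

*(I) If $n\ge K+K^2+\dots+K^m$, then $V_n\ge V_\infty-\bar v/(m+1)$.*

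*(II) If $(1+\eta)^m\ge1/\eta$, the tree program has value at least $V_\infty-2\eta\bar v$. For a Wasserstein ball with $r>0$ and polytopes $X$ and $\Theta$ given by inequalities, it is a linear program whose size is $K^{m+1}$ times a polynomial in $m$ and the input size.*

For fixed $\eta$, the data-driven problem can thus be solved to within $2\eta\bar v$ in time polynomial in the numbers of goods and samples. With $K=1$, part (I) gives $V_\infty-V_n\le\bar v/(n+1)$, which complements Theorem 2.

## 6. Alternative Robust Metrics and Lower Bounds

Suppose one allocation $\bar x\in X$ is efficient for all possible types, so that $h(v)=\bar x\cdot v$ almost surely under every $F\in\mathcal F$. The grand bundle has this property under free disposal. Then $\varphi(v)=-\bar x\cdot v$ gives the negative of the regret against the full surplus, and Theorems 1 and 2 apply.

For the ratio metric, let $\mathcal R^W_n$ be the supremum of those $r\in[0,1]$ for which some menu of size at most $n$ satisfies $\mathrm{Rev}(M,F)\ge rW(F)$ on $\mathcal F$. Define $\mathcal R_n$ in the same way with $\mathrm{OPT}(F)$ in place of $W(F)$. This is the competitive ratio of Wang (2025).

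**Corollary 2.** *Under Assumption 1 and a common efficient allocation, $\mathcal R^W_n\ge\mathcal R^W_\infty-\varepsilon_n$. If $\mathcal F$ is moreover a support ambiguity set, then $\mathcal R_n\ge\mathcal R_\infty-\varepsilon_n$.*

The next theorem shows that pooling cannot be dropped from Theorem 2. It also shows that the last conclusion of Corollary 2 does not extend to mean information.

**Theorem 4.** *Let the buyer be additive, and put $\mu=2/e$ and $\kappa=e\,(2\ln(2n)/d)^{1/4}$.*

*(I) If $\mathcal F$ consists of all distributions with Bernoulli$(\mu)$ marginals, then $V_n\le(\frac12+\kappa)V_\infty$.*

*(II) If $\mathcal F$ consists of all distributions on $[0,1]^d$ with every mean equal to $\mu$, then $\mathcal R_\infty\ge0.51$ and $\mathcal R_n\le\frac12+\kappa$.*

In both cases, a sufficiently small constant loss requires $2^{\Omega(d)}$ options. The set in part (II) satisfies Assumption 1, so there the complexity comes from the benchmark alone.

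## 7. Summary and Future Directions

When nature can pool buyer types, the robust value of every menu size has an exact formula. A loss of $\varepsilon$ times the surplus requires $\Theta(\varepsilon^{-1}\ln\varepsilon^{-1})$ options in the worst case, for any number of goods, and one convex program finds such a menu.

Three questions remain open. We have not identified the sharp constant in the rate $\ln n/n$. We have not shown that the exponent of $K$ in Theorem 3 must grow with the accuracy. Finally, our size-preserving reduction is for one buyer, and we do not know whether auctions admit an analogue.

---

# Electronic Companion: Proofs

## EC.1 Preliminary Lemmas

We use the following minimax theorem (Fan 1953). Let $A$ be a nonempty compact convex subset of a Euclidean space, and let $B$ be a nonempty convex set. If $H:A\times B\to\mathbb R$ is continuous and concave in its first argument and convex in its second, then $\max_A\inf_BH=\inf_B\max_AH$.

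This section works under Assumption 2, which includes Assumption 1.

Fix a finite set of labels. Let $\mathcal K$ be the set of arrays
$$g_{sj}=\mathbb P(S=s,J=j),\qquad m_{sj}=\mathbb E[v\,\mathbf 1\{S=s,J=j\}],$$
where the law of $(S,v)$ is in $\mathcal G$ and $J$ is any random label. Put $w_{sj}=m_{sj}/g_{sj}$. Terms with $g_{sj}=0$ are omitted from all sums.

**Lemma EC.1.** *The set $\mathcal K$ is convex, and $\sum g_{sj}\delta_{w_{sj}}\in\mathcal F$ for each of its elements. The function $\sum g_{sj}\varphi(w_{sj})$ is convex on $\mathcal K$ and is at most $\mathbb E\varphi(v)$.*

*Proof.* Mixing two joint laws of $(S,J,v)$ mixes their arrays, which gives convexity. Membership in $\mathcal F$ is closure under pooling. The last claims follow from convexity of the perspective $(g,m)\mapsto g\varphi(m/g)$ and from Jensen's inequality. ∎

**Lemma EC.2.** *$V_\infty(\varphi)$ is the supremum of $G_\varphi$ over finite menus.*

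*Proof.* Take a menu $M$, and partition $X$ into finitely many cells of diameter at most $\gamma$. From each cell containing an allocation of $M$, keep one option whose price is within $\gamma$ of the infimum in that cell. Keep $(0,0)$ as well. Multiply all retained prices by $1-\eta$, where $\eta\in(0,1)$.

Suppose type $v$ pays $p$ and has utility $u$ in $M$, and put $\xi=\gamma(1+\|v\|)$. Before the discount, the option retained from the cell of her choice gives utility between $u-\xi$ and $u$. Its price $p'$ is therefore at least $p-\xi$.

Let $p''$ be the undiscounted price of her choice in the new menu. Then $u+\eta p''\ge u-\xi+\eta p'$, so $p''\ge p-2\xi/\eta$. She pays at least $p-\eta h(v)-2\xi/\eta$. First moments are uniformly bounded, so taking $\gamma=\eta^2\to0$ proves the claim. ∎

**Lemma EC.3 (Concave minorants).** *Let $M$ be a finite menu with largest price $\bar p$. Let $M^\eta$ be $M$ with all prices multiplied by $1-\eta$, where $\eta\in(0,1)$. There are concave functions $\psi_1,\dots,\psi_K:\mathbb R^d\to\mathbb R$ such that $\psi_s\le t_{M^\eta}$ everywhere and*
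$$\inf_{\mathcal G}\mathbb E[\psi_S(v)+\varphi(v)]\ge G_\varphi(M)-\eta\bar p .$$

*Proof.* Index the options of $M$ as $(x_j,p_j)$, and let $u_j(v)=x_j\cdot v-(1-\eta)p_j$. If $v$ chooses $l$ in $M$, then $u_l(v)-u_j(v)\ge\eta(p_l-p_j)$ for every $j$. Hence, for all $v$ and $j$,
$$t_M(v)-\eta\bar p\ \le\ (1-\eta)p_j+\eta^{-1}\max_l\,[u_l(v)-u_j(v)].\tag{EC.1}$$

Use the options as labels. Given probability vectors $\beta_{sj}$ over the options, define
$$\psi_{sj}(v)=(1-\eta)p_j+\eta^{-1}\sum_l\beta_{sj}(l)\,[u_l(v)-u_j(v)],\qquad H=\sum_{s,j}g_{sj}\big[\psi_{sj}(w_{sj})+\varphi(w_{sj})\big].$$
The function $H$ is affine in $\beta$ and convex on $\mathcal K$. By (EC.1) and Lemma EC.1, $\max_\beta H\ge G_\varphi(M)-\eta\bar p$ at each point of $\mathcal K$. By the minimax theorem, one $\beta$ achieves this bound on all of $\mathcal K$.

For this $\beta$, set $\psi_s=\min_j\psi_{sj}$. If $v$ chooses $j$ in $M^\eta$, then $\psi_{sj}(v)\le(1-\eta)p_j$. Thus $\psi_s\le t_{M^\eta}$. Given a law in $\mathcal G$, let $J$ minimize $\psi_{Sj}(v)$ over $j$. Since each $\psi_{sj}$ is affine, Lemma EC.1 gives $\mathbb E[\psi_S(v)+\varphi(v)]\ge H$. ∎

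**Lemma EC.4 (One upgrade suffices).** *Let $M$ be a finite menu, let $\psi\le t_M$ be concave, and let $(y,q)\in\operatorname{conv}M$. Suppose $c\ge q$ and $C=\{v:\psi(v)>c\}$ is nonempty. Then some mixture $(y',q')$ of options of $M$ priced above $c$ satisfies*
$$y'\cdot v-q'\ \ge\ y\cdot v-q\qquad\text{for all }v\in C.$$

*Proof.* Each $v\in C$ chooses an option priced above $c$. This option is at least as good for her as any point of $\operatorname{conv}M$. Apply the minimax theorem to $(y'-y)\cdot v-(q'-q)$, with $(y',q')$ in the convex hull of the options priced above $c$ and $v$ in the convex set $C$. ∎

## EC.2 Proofs in Section 2

**Proof of Proposition 1.** By Lemma EC.1, the feasible set of (D) is convex, and its objective is clearly convex. The set is nonempty, because all $w_j$ may equal the mean of one $F\in\mathcal F$. The first-moment bound makes the value finite.

Write $\ell_j(v)=a_j\cdot v+b_j$. For $j<k$ we have $a_j=\alpha_j(y_{j+1}-y_j)$ and $b_j=q_j-\alpha_j(q_{j+1}-q_j)$, while $a_k=0$ and $b_k=q_k$. Summation by parts gives
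$$\sum_jf_jb_j=q_0,\qquad \sum_jf_j\,a_j\cdot w_j=\sum_{j=1}^ky_j\cdot(Q_jw_{j-1}-Q_{j+1}w_j).\tag{EC.2}$$
For $w$ feasible in (D), the objective of (P) is at most $\sum_jf_j[\ell_j(w_j)+\varphi(w_j)]$. By (EC.2), this is at most the objective of (D).

For the converse, apply the minimax theorem to $(y_1,\dots,y_k)\in X^k$ and the feasible set of (D). By (EC.2), we obtain allocations for which $\Gamma(f)\ge\Phi(f;\varphi)$, where
$$\Gamma(g)=\inf\Big\{\sum_jg_j\,[a_j\cdot w_j+\varphi(w_j)]\ :\ \sum_jg_j\delta_{w_j}\in\mathcal F\Big\}.$$
The function $\Gamma$ is finite on the probability simplex, and it is convex by Lemma EC.1. It has a subgradient at the relatively interior point $f$. Hence some vector $b$ satisfies $\Gamma(g)+b\cdot g\ge\Gamma(f)+b\cdot f$ for all $g$. Subtracting a constant from its entries, we may assume $b\cdot f=0$.

Define prices backward by $q_k=b_k$ and $q_j=(b_j+\alpha_jq_{j+1})/(1+\alpha_j)$. The intercepts of the $\ell_j$ are then the $b_j$, and (EC.2) gives $q_0=0$.

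Given $F\in\mathcal F$, label each type by an index minimizing $\ell_j(v)$, and let $g$ be the law of the label. Lemma EC.1 gives
$$\mathbb E_F\Big[\min_j\ell_j(v)+\varphi(v)\Big]\ge\Gamma(g)+b\cdot g\ge\Phi(f;\varphi).\qquad∎$$

**Proof of Theorem 1.** Proposition 1 gives $V_n(\varphi)\ge\Phi(f;\varphi)$ whenever $k\le n$.

For the converse, let $M$ be a finite menu with at most $n$ distinct positive prices. Take $M^\eta$ and $\psi$ from Lemma EC.3, and start at $(y_0,q_0)=(0,0)$. While $\{\psi>q_j\}$ is nonempty, apply Lemma EC.4 to $M^\eta$ and $(y_j,q_j)$, with $c=q_j$, to obtain $(y_{j+1},q_{j+1})$.

The price $q_{j+1}$ is at least the smallest price of $M^\eta$ above $q_j$. Once no price exceeds $q_j$, we have $\psi\le t_{M^\eta}\le q_j$. The process therefore stops at some $k\le n$, with $\psi\le q_k$.

For $j<k$, put
$$\Delta_j(v)=(y_{j+1}-y_j)\cdot v-(q_{j+1}-q_j).$$
By construction, $\psi\le q_j$ on $\{\Delta_j<0\}$. Since $\Delta_j(0)<0$, continuity extends this to $\{\Delta_j\le0\}$. Lagrangian duality, with Slater point $0$, gives $\alpha_j\ge0$ such that
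$$\psi(v)\le q_j+\alpha_j\Delta_j(v)\qquad\text{for all }v\in\mathbb R^d.$$
Here $\alpha_j>0$, because $\psi$ exceeds $q_j$ somewhere.

Set $Q_0=1$, then $f_j=Q_j/(1+\alpha_j)$ and $Q_{j+1}=\alpha_jf_j$ for $j<k$, and finally $f_k=Q_k$. These are positive weights for which $\psi\le\min_j\ell_j$. Proposition 1 and Lemma EC.3 give
$$\Phi(f;\varphi)\ge G_\varphi(M)-\eta\bar p .$$
Letting $\eta\to0$ proves both statements. ∎

## EC.3 Proofs in Section 3

**Proof of Theorem 2.**

*Step 1: a bound for a known distribution.* Let $F'=\sum_{i=0}^{n-1}g_i\delta_{z_i}$ have tail masses $P_i$, with $P_nz_n:=0$. Suppose $z_i$ chooses $(x_i,p_i)$ from some menu, and put $(x_{-1},p_{-1})=(0,0)$. Optimality gives $p_i-p_{i-1}\le(x_i-x_{i-1})\cdot z_i$. The revenue is therefore
$$\sum_iP_i(p_i-p_{i-1})\le\sum_ix_i\cdot(P_iz_i-P_{i+1}z_{i+1}).$$
Hence
$$\mathrm{OPT}(F')\le\sum_{i=0}^{n-1}h(P_iz_i-P_{i+1}z_{i+1}).\tag{EC.3}$$

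*Step 2: the pooling rule.* Write $\varepsilon=\varepsilon_n$, $f=f^{(n)}$ and $\eta_j=f_j/Q_j=\varepsilon(1+\varepsilon)^{j-1}$. Note that $\eta_n=1$, and put $f_{n+1}=0$. For $0\le i\le n-1$ and $0\le j\le n$, define
$$\pi_{ij}=\begin{cases}f_{i+1}&j=i,\\ \varepsilon\,\eta_{i+1}f_j&j>i,\\ 0&j<i.\end{cases}$$
For $0\le j\le n$ we have
$$f_{j+1}=(1+\varepsilon)(1-\eta_j)f_j=\big[1+\varepsilon-\varepsilon(1+\varepsilon)^j\big]f_j,\qquad \sum_{i<j}\eta_{i+1}=(1+\varepsilon)^j-1 .$$
Column $j$ of $\pi$ therefore sums to $f_j$. Row $i$ sums to
$$g_i=f_{i+1}+\varepsilon\eta_{i+1}Q_{i+1}=(1+\varepsilon)f_{i+1}.$$

Take any $w$ that is feasible in (D), and set $z_i=\sum_j\pi_{ij}w_j/g_i$. The distribution $F'=\sum_ig_i\delta_{z_i}$ is a pooling of $\sum_jf_j\delta_{w_j}$, so $F'\in\mathcal F$. Its tail masses are $P_i=(1+\varepsilon)Q_{i+1}$, so $P_i/g_i=1/\eta_{i+1}$. It follows that
$$P_iz_i=Q_{i+1}w_i+\varepsilon\sum_{j>i}f_jw_j .$$
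This also holds for $i=n$, where both sides vanish. Taking differences gives
$$P_{j-1}z_{j-1}-P_jz_j=Q_jw_{j-1}-Q_{j+1}w_j+\varepsilon f_jw_j,\qquad j=1,\dots,n.\tag{EC.4}$$

*Step 3: conclusion.* The function $h$ is nonnegative, subadditive and positively homogeneous. By (EC.3), (EC.4) and Jensen's inequality,
$$V_\infty(\varphi)\le\mathrm{OPT}(F')+\mathbb E_{F'}\varphi\le\sum_{j=1}^nh(Q_jw_{j-1}-Q_{j+1}w_j)+\sum_{j=0}^nf_j\,(\varphi+\varepsilon h)(w_j).$$
Taking the infimum over $w$ yields
$$V_\infty(\varphi)\le\Phi(f;\varphi+\varepsilon h)\le\Phi(f;\varphi)+\varepsilon\overline W .$$
Proposition 1, applied to the convex Lipschitz function $\varphi+\varepsilon h$, gives the first claim. Applied to $\varphi$, it gives the second. ∎

**Proof of Corollary 1.** Let $B$ be the last infimum in the statement. By (EC.3), $V_\infty\le\inf_{\mathcal F}\mathrm{OPT}\le B$. By (EC.4),
$$B\le\Phi(f^{(n)};\varepsilon_nh)\le V_\infty+\varepsilon_n\overline W$$
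for every $n$. Let $n\to\infty$. ∎

## EC.4 Proofs in Section 4

**Proof of Proposition 2.** For a single good, (D) minimizes $\sum_{j\ge1}(Q_jw_{j-1}-Q_{j+1}w_j)^+$ subject to $w_j\in[0,\bar v]$ and $\sum_jf_jw_j=\mu$.

If the objective equals $r$, telescoping gives $Q_{j+1}w_j\le r$ for every $j$. Hence $r\ge\rho(f)$.

Conversely, take $w_j=\min\{\bar v,r/Q_{j+1}\}$. The sequence $Q_{j+1}w_j$ is nonincreasing, so the objective is $Q_1w_0\le r$. If the mean is at least $\mu$, scaling all $w_j$ down makes the list feasible and scales the objective by the same factor. The minimum is therefore $\rho(f)$, and Theorem 1 completes the proof. ∎

**Proof of Proposition 3.** For $i=1,\dots,d$, let
$$L_i=2^i,\qquad r_i=\frac1{1+L_i},\qquad \bar v_i=r_ie^{L_i},\qquad \mu_i=1 .$$
Then $\overline W=d$. Sell good $i$ separately at a random price with density $1/(L_ip)$ on $[r_i,\bar v_i]$. The payment is $(v_i-r_i)^+/L_i$, whose mean is at least $r_i$. Thus $V_\infty\ge\sum_ir_i$.

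Now fix weights $f$ with $k\le n$, and call $-\ln Q_1,\dots,-\ln Q_k$ the grid points. For $\tau\ge0$, let $N(\tau)$ be the first grid point above $\tau$, or $\infty$ if there is none. Let $n_i$ count the grid points in $(L_i/2,L_i)$. These intervals are disjoint, so $\sum_in_i\le n$.

For good $i$, the list $w_j=\min\{\bar v_i,r_i/Q_{j+1}\}$ has mean
$$r_i\int_0^\infty e^{\min\{N(\tau),L_i\}-\tau}\,d\tau=1+D_i,\qquad D_i=r_i\int_0^{L_i}\big(e^{\min\{N(\tau),L_i\}-\tau}-1\big)\,d\tau .$$
The grid cuts $(L_i/2,L_i)$ into $n_i+1$ pieces. Using $e^z-1\ge z$ on each piece and then the Cauchy–Schwarz inequality,
$$D_i\ge\frac{r_iL_i^2}{8(n_i+1)} .$$
Scaling the list as in the preceding proof gives $\rho_i(f)\le r_i/(1+D_i)$. Since $r_iL_i\ge2/3$ and $L_i\le\sqrt n$,
$$r_i-\rho_i(f)\ \ge\ \tfrac12\min\{r_iD_i,\ r_i\}\ \ge\ \min\Big\{\frac1{36(n_i+1)},\ \frac1{3\sqrt n}\Big\}.$$

At least $d/2$ goods have $n_i\le2n/d$, and hence $n_i+1\le3n/d$. Because $d\le36\sqrt n$, each of these goods loses at least $d/(108n)$. The total loss is at least $d^2/(216n)$ for every $f$, and Proposition 2 gives the claim. ∎

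**Proof of Proposition 4.** Fix $(y,q)$. Perturb the constraints of the inner problem of (P) to
$$\mathbb Ev=\mu',\qquad \mathbb E(v-\mu)(v-\mu)^\top\preceq\Sigma' .$$
Its value is convex in $(\mu',\Sigma')$. It is finite near $(\mu,\Sigma)$, since $\delta_{\mu'}$ is feasible there and first moments are bounded. It thus has a subgradient at $(\mu,\Sigma)$, which gives strong Lagrangian duality. The inner value is the maximum of $\lambda_0-\langle\Lambda,\Sigma\rangle$ subject to $\Lambda\succeq0$ and
$$\ell_j(v)-\lambda_0-\lambda\cdot(v-\mu)+(v-\mu)^\top\Lambda(v-\mu)\ge0\qquad\text{for all }v\ge0\text{ and all }j .$$
By convex quadratic programming duality, constraint $j$ holds if and only if, for some $\nu_j\ge0$, its left side minus $\nu_j\cdot v$ is nonnegative on $\mathbb R^d$. Written in the variable $v-\mu$, this is the stated matrix inequality. The guarantee follows from Theorem 2 with $\overline W=|\mu|$. ∎

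## EC.5 Proofs in Section 5

**Proof of Theorem 3.** Fix $\gamma>0$. By Lemmas EC.2 and EC.3, there are a finite menu $M$ and concave functions $\psi_s\le t_M$ with $\inf_{\mathcal G}\mathbb E\psi_S(v)\ge V_\infty-\gamma$. On the convex set $C=\{h\le\bar v\}$ we have $\psi_s\le\bar v$. It suffices to prove both bounds up to the error $\gamma$.

(I) Put $\Delta=\bar v/(m+1)$, and grow a tree from the root $(0,0)$. Consider a node $(y,q)$ of depth less than $m$, and an $s$ for which $\{\psi_s>q+\Delta\}$ is nonempty. Add the child given by Lemma EC.4 with $c=q+\Delta$. The tree has at most $K+\dots+K^m$ nodes besides the root, and nodes of depth $m$ cost at least $m\Delta$.

Offer all nodes as a menu, and suppose $v\in C$ chooses $(y,q)$. If this node has depth $m$, then $\psi_s(v)\le\bar v\le q+\Delta$. If its depth is smaller and $\psi_s(v)>q+\Delta$, then its child for $s$ is at least as good and more expensive. This contradicts the buyer's choice. She therefore pays at least $\psi_s(v)-\Delta$ for every $s$, which proves (I).

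(II) Let $A$ be the convex hull of the options of $M$ with prices in $[0,\bar v]$. For $(y,p)\in A$ and $v\in C$,
$$\max_{(y',p')\in A}\Big\{p+\eta^{-1}\big[(y'-y)\cdot v-(1-\eta)(p'-p)\big]\Big\}\ge\psi_s(v).$$
Indeed, if $t_M(v)\ge0$, take $(y',p')$ to be the choice of $v$ in $M$. Otherwise take $(y',p')=(y,p)$. Since $\psi_s$ is concave, the minimax theorem gives one $(y',p')$ that works for all $v\in C$.

Starting from $(0,0)$, use this point as the child $(y_{\sigma s},p_{\sigma s})$ of $(y_\sigma,p_\sigma)$. For a word $\sigma$ of length $j$, set
$$q_\sigma=(1-\eta)p_\sigma+\eta\bar v\big[(1+\eta)^j-1\big].$$
For $j<m$ and $v\in C$, substitution gives
$$q_\sigma+\eta^{-1}\big[(y_{\sigma s}-y_\sigma)\cdot v-(q_{\sigma s}-q_\sigma)\big]\ \ge\ \psi_s(v)-\eta p_\sigma-\eta\bar v\ \ge\ \psi_s(v)-2\eta\bar v .$$
For $j=m$ we have $q_\sigma\ge\bar v-\eta\bar v$. Hence $T_s\ge\psi_s-2\eta\bar v$ on $C$, which proves the bound.

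For a Wasserstein ball, dualize the single transport constraint. Slater's condition holds because $r>0$. The tree program becomes the maximization of $K^{-1}\sum_sc_s-\lambda r$ over $(y,q)$, $c$ and $\lambda\ge0$, subject to
$$c_s\le\min_{v\in\Theta}\big\{\ell(v)+\lambda\|v-\hat v_s\|_1\big\}\qquad\text{for every affine piece }\ell\text{ of }T_s .$$
Each minimum is a linear program. Replacing it by its dual gives a linear program of the stated size. ∎

## EC.6 Proofs in Section 6

**Proof of Corollary 2.** Suppose some menu earns at least $rW(F)$ for all $F\in\mathcal F$. Then $V_\infty(\varphi)\ge0$ for $\varphi(v)=-r\,\bar x\cdot v$. Theorem 2 gives a ladder that earns at least $(r-\varepsilon_n)W(F)$ for all $F\in\mathcal F$.

A support ambiguity set contains every point mass on the support, and $\mathrm{OPT}(\delta_v)=h(v)$. A ratio $r$ against $\mathrm{OPT}$ thus implies $t_M\ge rh$ on the support, and hence a ratio $r$ against $W$. Since $\mathrm{OPT}\le W$, the two ratios coincide. ∎

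**Lemma EC.5.** *Let $\theta\in[0,1]$ be random, with $p\,\mathbb P(\theta\ge p)\le\rho$ for all $p$. Given $\theta$, let $v_1,\dots,v_d$ be independent Bernoulli$(\theta)$ variables. A menu of size at most $n$ earns at most $d\,[\rho+2(2\ln(2n)/d)^{1/4}]$ from an additive buyer of type $v$.*

*Proof.* Let $(x_l,p_l)$ be the options. Let $\xi$ be the largest absolute value of $(x_l\cdot v-\theta|x_l|)/d$ over $l$. Given $\theta$, each of these variables is centered and sub-Gaussian with variance proxy $1/(4d)$. The standard maximal inequality gives
$$\mathbb E\xi\le\tau:=\sqrt{\ln(2n)/(2d)} .$$
Put $\eta=\sqrt{2\tau}$. We may assume $\eta<1$, since otherwise the claim is trivial.

Offer a one-good buyer of value $\theta$ the options $(|x_l|/d,\ (1-\eta)p_l/d)$. This menu earns at most $\rho$, because a posted price is optimal for one good (Myerson 1981).

Suppose $v$ chooses $l$ and $\theta$ chooses $l'$. Adding their optimality conditions gives $p_l/d\le p_{l'}/d+2\xi/\eta$. Since $p_l\le d$,
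$$p_l/d\le(1-\eta)p_{l'}/d+\eta+2\xi/\eta .$$
Taking expectations bounds the revenue by $d(\rho+2\eta)$. ∎

**Proof of Theorem 4.** Let $\theta$ be supported on $[1/e,1]$ with $\mathbb P(\theta\ge p)=1/(ep)$. Its mean is $\mu=2/e$. The distribution $F^*$ of Lemma EC.5 belongs to both ambiguity sets, and a menu of size at most $n$ earns at most $(\frac12+\kappa)\mu d$ on it.

Pricing each good at 1 earns the full surplus $\mu d$ under every distribution with Bernoulli$(\mu)$ marginals. This proves (I) and the bound on $\mathcal R_n$ in (II).

It remains to show that $\mathcal R_\infty\ge0.51$. Let $M_1$ sell each good separately at a random price with density $1/p$ on $[1/e,1]$. Let $M_2$ sell the grand bundle at price $3\mu d/4$.

Fix $F\in\mathcal F$ and a benchmark menu with allocation $x(v)$, utility $u(v)$ and revenue $R=(\mu-\gamma)d$. Define $D$ by $Dd=\mathbb E\sum_i(1/e-v_i)^+$, and put $z=\gamma+D$. The payment under $M_1$ is $\sum_i(v_i-1/e)^+$, so
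$$\mathrm{Rev}(M_1,F)=(\mu/2+D)\,d\ \ge\ R/2+zd/2 .\tag{EC.5}$$

Accounting for the surplus gives
$$\gamma d=\mathbb E[(\mathbf 1-x(v))\cdot v]+\mathbb E\,u(v).$$
Hence $\mathbb Eu\le zd$. Also $|\mathbf 1-x|/e\le(\mathbf 1-x)\cdot v+\sum_i(1/e-v_i)^+$, so $\mathbb E|\mathbf 1-x|\le ezd$.

Any type $v$ can take the option of a type $v'$, which costs at most $|v'|$. Therefore
$$u(v)\ge|v|-|\mathbf 1-x(v')|-|v'| .$$
Averaging over $v$ gives $(\mu d-|v'|)^+\le\mathbb Eu+|\mathbf 1-x(v')|$. Averaging over $v'$ then gives $\mathbb E(\mu d-|v'|)^+\le4zd$. By Markov's inequality, $\mathbb P(|v|<3\mu d/4)\le16z/\mu$, so
$$\mathrm{Rev}(M_2,F)\ge(3\mu/4-12z)\,d .\tag{EC.6}$$

Run $M_1$ with probability $24/25$ and $M_2$ with probability $1/25$. This mechanism does not depend on $F$ or on the benchmark. The terms in $z$ from (EC.5) and (EC.6) cancel, so its revenue is at least
$$0.48R+0.03\,\mu d\ \ge\ 0.51R .\qquad∎$$
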